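\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\tr}{tr}

\title[ML-degrees of Brownian motion tree models]{Maximum likelihood degrees of Brownian motion tree models: arbitrary trees}
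\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximum likelihood degree (ML-degree) of the Brownian motion tree (BMT) model on every phylogenetic tree. A formula was previously known for star trees, due to Coons, Cox, Maraj and Nometa. Our answer is the constant term of a polynomial that is built from the leaves to the root by an explicit rule. It yields closed forms for trees with two internal nodes and for binary caterpillars, and it shows that binary trees with equally many leaves can have different ML-degrees. For the proof, we write the ML-degree as an integral with respect to the Euler characteristic, with one light cone for each edge, and we evaluate this integral by intersecting with generic hyperplanes and spheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Brownian motion tree (BMT) models were proposed by Felsenstein \cite{Fel} for continuous traits that drift along the branches of an evolutionary tree. Throughout, a \emph{phylogenetic tree} $\T$ has leaves $0,1,\dots,n$ and no node of degree two. The leaf $0$ is the root, and edges point away from it. We write $E(\T)$ for the set of edges and $\Int(\T)$ for the set of internal nodes. For an edge $e$, let $g_e\in\{0,1\}^n$ be the indicator vector of the non-root leaves below $e$.

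\begin{defn}
Let $\cL_\T$ be the linear space of the symmetric $n\times n$ matrices
\[
\Sigma(\tau)=\sum_{e\in E(\T)}\tau_e\,g_eg_e^{T},\qquad \tau\in\CC^{E(\T)}.
\]
The \emph{BMT model} $\cM_\T$ consists of the centered Gaussian distributions whose covariance matrix lies in $\cL_\T$. Its \emph{ML-degree} $\mld(\cM_\T)$ is the number of complex critical points of
\[
\ell(\Sigma\,|\,S)=-\log\det\Sigma-\tr(S\Sigma^{-1})
\]
on the invertible matrices in $\cL_\T$, for a generic symmetric matrix $S$.
\end{defn}

The matrices $g_eg_e^T$ form a basis of $\cL_\T$, and $\cL_\T$ can equally be described by equating entries with the same least common ancestor \cite[Section~2]{SUZ}. The ML-degree is the algebraic degree of the maximum likelihood estimate. It also tells a numerical solver when all critical points have been found.

Sturmfels, Uhler and Zwiernik \cite{SUZ} showed that the inverses of the matrices in $\cL_\T$ form a toric variety, and they computed ML-degrees of binary trees for $n\le 8$. Sturmfels, Timme and Zwiernik \cite{STZ} treated small trees numerically. Boege, Coons, Eur, Maraj and R\"ottger \cite{BCEMR} found a formula for a different invariant, the reciprocal ML-degree. The closest work to ours is that of Coons, Cox, Maraj and Nometa \cite{CCMN}. They proved that the star tree has ML-degree $2^{n+1}-2n-3$, as conjectured by Am\'endola and Zwiernik, and that the ML-degree does not depend on the root. They left open the case of more than one internal node.

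We solve this problem for all trees. For a Laurent polynomial $f=\sum_j f_jt^j$, put
\[
\bar f(t)=f(1/t)\qquad\text{and}\qquad \Delta f=\sum_{i\ge0}\Big(\sum_{j>i}f_j\Big)t^i .
\]
Thus $\Delta t^j=1+t+\dots+t^{j-1}$ for $j>0$, and $\Delta t^j=0$ for $j\le0$. We attach two polynomials $a_v,b_v\in\mathbb{Z}[t]$ to each non-root node $v$. If $v$ is a leaf, then $a_v=1+t$ and $b_v=1$. If $v$ is internal, let $u$ and $u'$ range over its children and set
\begin{equation}\label{eq:PR}
\begin{aligned}
P_v&=2\prod_u a_u+\sum_u\big((1-t)b_u-2a_u\big)\prod_{u'\ne u}\bar a_{u'},\\
R_v&=\prod_u b_u-t\sum_u b_u\prod_{u'\neq u}\bar b_{u'},
\end{aligned}
\end{equation}
and then
\begin{equation}\label{eq:ab}
\begin{aligned}
a_v&=(1+t)\,\Delta(P_v-R_v)-\prod_u a_u,\\
b_v&=\Delta P_v-(\Delta R_v)(0)-\prod_u a_u(0).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\T$ be any phylogenetic tree, and let $v_0$ be the node adjacent to the root. Then $\mld(\cM_\T)=a_{v_0}(0)$.
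\end{theorem}

All exponents that occur lie between $-n$ and $n$, so the ML-degree can be computed with $O(n^3)$ arithmetic operations. A single step of the recursion gives the star tree formula (Example~\ref{ex:star}). The next two results solve the recursion for two further families.

\begin{cor}\label{cor:two}
Suppose that $\T$ has exactly two internal nodes, adjacent to $k\geq2$ and $l\geq 2$ leaves respectively, the root included. Then
\[
\mld(\cM_\T)=4\sum_{p,q\ge1}\binom kp\binom lq\min(p,q)-2^{k+l}-4k2^l-4l2^k+4kl+6k+6l+1.
\]
\end{cor}

A \emph{binary caterpillar} is a tree whose internal nodes have degree three and form a path.

\begin{cor}\label{cor:cat}
Let $\mu_n$ be the ML-degree of the binary caterpillar with $n+1$ leaves, where $\mu_1=1$. Then
\[
\sum_{n\ge1}\mu_nx^n=\frac{1-\sqrt{1-4x-4x^2}}{3-\sqrt{1-4x-4x^2}} .
\]
The sequence begins $1,1,1,5,17,61,233,917,3697$, and $\mu_n\sim C\,n^{-3/2}(2+2\sqrt2)^n$ for a constant $C>0$.
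\end{cor}

The terms $\mu_2,\dots,\mu_8$ are the values given in \cite[Proposition~4.1]{SUZ}, where they are stated for binary trees of every shape. In fact the shape matters: the two binary trees with six leaves have ML-degrees $17$ and $13$ (Example~\ref{ex:snow}). In particular, the degrees of the internal nodes do not determine the ML-degree.

Our proof does not use the toric parametrization. It starts from the description of Gaussian ML-degrees as Euler characteristics by Di Rocco, Gustafsson and Schaffler \cite{DGS}, and it uses the Euler calculus of Viro \cite{Viro} and Schapira \cite{Sch}. We place the leaves at generic points of a complex Euclidean space and integrate over the positions of the internal nodes. This step imitates the Schwinger parametrization of Feynman integrals; see \cite{BBKP} for the role of Euler characteristics in that subject. We then integrate out one node at a time, as in Felsenstein's pruning algorithm. The main point is that a function passed along an edge matters only through finitely many numbers, which record how it meets generic hyperplanes and spheres. Such sections also appear in the study of Euclidean distance degrees \cite{AH,MRW}.

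\subsection{Structure of the paper}
Section~\ref{sec:euler} recalls Euler integration and proves two lemmas about quadrics. In Section~\ref{sec:integral}, we express the ML-degree as an Euler integral. Section~\ref{sec:conv} computes the effect of integrating out one node. In Section~\ref{sec:trees}, we prove Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:disc} compares the formula with published computations.

\section{Euler Calculus on Quadrics}\label{sec:euler}

\subsection{Euler integrals}
All varieties are complex. A \emph{constructible function} on a variety is a finite sum $\varphi=\sum c_i\one_{Z_i}$, where $c_i\in\QQ$ and the $Z_i$ are locally closed subvarieties. Its integral is $\int\varphi=\sum c_i\chi(Z_i)$. Integrating along the fibers of a morphism gives a constructible function, called the pushforward, and Fubini's theorem holds \cite{Mac,Viro}.

On an irreducible variety, a constructible function $\varphi$ takes a constant value $\varphi_\gen$ on a dense open set. Hence an integral that depends algebraically on parameters in an irreducible variety has a generic value. If there are several parameters, this value can be found by choosing them generically one after another, in any order. We use this fact without further comment.

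A \emph{quadratic space} is a finite-dimensional vector space with a nondegenerate symmetric bilinear form $p\cdot q$. We write $p^2=p\cdot p$. In a quadratic space of dimension $d\ge0$, we have the standard values
\begin{equation}\label{eq:chi}
\chi\{p^2=0\}=1,\qquad \chi\{p^2=c\}=1-(-1)^d\quad(c\neq0).
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $Q\subset\PP^{d+1}$ be a smooth quadric of dimension $d\ge1$, let $\varphi$ be a constructible function on $Q$, and let $H$ be a generic hyperplane.
\begin{enumerate}
\item If $H'$ is a generic hyperplane through a fixed point outside $Q$, then $\int\varphi\one_{H'}=\int\varphi\one_H$.
\item If $H'$ is the tangent hyperplane at a generic point of $Q$, then
\[
\int\varphi\one_{H'}=\int\varphi\one_H+(-1)^d\varphi_\gen.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take an algebraic Whitney stratification of the closure of the support of $\varphi$, with irreducible strata on which $\varphi$ is constant. The hyperplanes transverse to all strata form a Zariski open, hence connected, set $\Omega$. By Thom's first isotopy lemma, the integral of $\varphi$ over a hyperplane is constant on $\Omega$. In (1), the linear system has no base point on $Q$, so $H'\in\Omega$ by Bertini's theorem.

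For (2), first let $\varphi=1$. Then $Q\setminus H'\cong\CC^d$, while $\chi(Q\setminus H)=1+(-1)^d$ by \eqref{eq:chi}. So the formula holds. By linearity, it remains to treat the case $\varphi_\gen=0$, in which all strata have dimension less than $d$. The complement of $\Omega$ lies in the union of the dual varieties of the closures of the strata. By biduality, none of these contains the irreducible hypersurface $Q^\vee$. Hence $H'\in\Omega$.
\end{proof}

\subsection{Orthogonal projections}
Let $W$ be a quadratic space of dimension $e\geq1$. For a nondegenerate subspace $V$, let $\pi_V$ be the orthogonal projection onto $V$. Define $\nu_V(p)=1$ if $(\pi_Vp)^2\ne0$, and $\nu_V(p)=0$ otherwise. We regard $\nu_V$ as a function on $W$ or on $\PP(W)$.

For a constructible function $\varphi$ on $\PP(W)$, set
\[
\varphi\pr{\zeta^i}=(-1)^i\int\varphi\one_{L},\qquad L\text{ a generic linear subspace of codimension }i.
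\]
This is zero for $i\ge e$, so $\varphi\pr f$ is defined by linearity for every power series $f(\zeta)$. We abbreviate
\[
w(\zeta)=\frac{1+\zeta}{1-\zeta}.
\]

\begin{lemma}\label{lem:proj}
If $V\subseteq W$ is a generic subspace of dimension $v$ and codimension $c$, then
\[
\int\varphi\,\nu_V=\varphi\big\langle w(\zeta)(1-\zeta^v-\zeta^{c})\big\rangle+(\varphi\nu_W)\pr{\zeta^{c}}.
\]
\end{lemma}

\begin{proof}
The cases $c=0$ and $v=0$ follow from $\varphi\pr{\zeta^e}=0$. We use induction on $c$.

Let $c=1$ and $e\ge2$. Write $V=u^\perp$ with $u^2=1$, so that $(\pi_Vp)^2=p^2-(p\cdot u)^2$. The smooth quadric $Q=\{(p:r)\mid p^2=r^2\}$ has dimension $e-1$. It is a double cover of $\PP(W)$, whose fiber over $p$ has $1+\nu_W(p)$ points. The tangent hyperplane at the generic point $(u:1)$ is $\{r=p\cdot u\}$, and its intersection with $Q$ maps bijectively onto $\{\nu_V=0\}$. Apply both parts of Lemma~\ref{lem:tangent} to the pullback of $\varphi$, using hyperplanes through $(0:1)$ in part (1). This gives
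\[
\int\varphi\,(1-\nu_V)=-\big(\varphi(1+\nu_W)\big)\pr\zeta+\varphi\pr{\zeta^{e-1}}.
\]
Equivalently,
\begin{equation}\label{eq:codim1}
\int\varphi\,\nu_V=\varphi\pr{1+\zeta-\zeta^{e-1}}+(\varphi\nu_W)\pr\zeta,
\end{equation}
which is the claim for $c=1$.

Now assume the claim in codimension $c\ge1$ for all quadratic spaces. Let $V$ be generic of codimension $c$ and dimension $v\ge2$, and let $V'$ be a generic hyperplane in $V$. Let $\varphi'$ be the pushforward of $\varphi$ along $\pi_V\colon\PP(W)\setminus\PP(V^\perp)\to\PP(V)$. Applying \eqref{eq:codim1} inside $V$ gives
\[
\int\varphi\,\nu_{V'}=\varphi'\pr{1+\zeta-\zeta^{v-1}}+(\varphi'\nu_V)\pr\zeta .
\]
The preimage of a generic subspace of codimension $i<v$ is a generic subspace of codimension $i$ with $\PP(V^\perp)$ removed. Therefore $\varphi'\pr{\zeta^i}=\varphi\pr{\zeta^i-(-1)^{i+v}\zeta^v}$, and the first summand equals $\varphi\pr{(1+\zeta)(1-\zeta^{v-1})}$.

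The second summand is $-\int\varphi\one_{\PP(u^\perp)}\nu_V$ for a generic $u\in V$. On $u^\perp$ we have $\nu_V=\nu_{V\cap u^\perp}$. Here $u^\perp$ is a generic hyperplane of $W$, and $V\cap u^\perp$ is generic of codimension $c$ in it. By induction, the second summand equals
\[
\varphi\big\langle\zeta w(\zeta)(1-\zeta^{v-1}-\zeta^c)\big\rangle+(\varphi\nu_W)\pr{\zeta^{c+1}}.
\]
Since $1+\zeta+\zeta w(\zeta)=w(\zeta)$, the two summands add up to the claim for $V'$.
\end{proof}

\section{The ML-degree as an Euler Integral}\label{sec:integral}

From now on, fix an \emph{even} integer $m>2n$, and let $\EE=\CC^m$ with its standard bilinear form. The weight that we put on each edge of the tree is the function
\[
\kappa(z)=\begin{cases}
1&\text{if } z^2\ne0,\\
0&\text{if } z^2=0\text{ and }z\neq0,\\
-1&\text{if } z=0
\end{cases}
\]
on $\EE$. We need the following case of a theorem of Di Rocco, Gustafsson and Schaffler.

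\begin{theorem}[{\cite[Theorem~1.3(1)]{DGS}}]\label{thm:DGS}
Let $X$ be an irreducible projective variety of symmetric matrices that is smooth away from $\{\det=0\}$. For generic $S$, the number of critical points of $\log\det K-\tr(SK)$ on the invertible matrices in the cone over $X$ is
\[
(-1)^{\dim X}\,\chi\{K\in X\mid \det K\neq0,\ \tr(SK)\ne0\}.
\]
\end{theorem}

\begin{prop}\label{prop:integral}
Let $y_0,\dots,y_n\in\EE$ be generic, and put $z_i=y_i$ for every leaf $i$. Then
\[
\mld(\cM_\T)=\int_{(z_v)\in\EE^{\Int(\T)}}\ \prod_{(u\to v)\in E(\T)}\kappa(z_v-z_u).
\]
\end{prop}

\begin{proof}
Let $s_{ij}=(y_i-y_0)\cdot(y_j-y_0)$. Since $m\ge n$, the matrix $S=(s_{ij})$ is generic and the vectors $y_i-y_0$ are linearly independent. Let $U=\{\tau\mid\det\Sigma(\tau)\ne0\}$ and $f(\tau)=\tr(S\Sigma(\tau)^{-1})$. We apply Theorem~\ref{thm:DGS} to the closure $X$ of the inverses of the matrices in $\PP(\cL_\T)$. Inversion identifies $X\setminus\{\det=0\}$ with the smooth variety $\PP(U)$. Since $f$ is homogeneous of degree $-1$, we obtain
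\[
\mld(\cM_\T)=(-1)^{\#E(\T)-1}\chi\{\tau\in U\mid f(\tau)=1\}.
\]
The set $\{f=0\}$ is a $\CC^*$-bundle, so its Euler characteristic is zero. With the function $\psi=\one_{\{0\}}-\one_{\{1\}}$ on $\CC$, this gives
\begin{equation}\label{eq:psi}
\int_U\psi(f)=(-1)^{\#E(\T)}\mld(\cM_\T).
\end{equation}

The function $\psi$ obeys two rules, for every constant $b\in\CC$.
\begin{enumerate}
\item[(i)] If $\lambda\ne0$, then $\int_{x\in\CC}\psi(\lambda x+b)=0$.
\item[(ii)] On a quadratic space of even dimension, $\int_p\psi(p^2+b)=\psi(b)$.
\end{enumerate}
The first is clear, and the second follows from \eqref{eq:chi}. We use them to evaluate
\[
J=\int\psi\Big(\sum_{e=(u\to v)}\big(2p_e\cdot(z_v-z_u)-\tau_ep_e^2\big)\Big)
\]
in two ways. The integral is over $\tau\in\CC^{E(\T)}$, $(p_e)\in\EE^{E(\T)}$ and $(z_v)\in\EE^{\Int(\T)}$.

First integrate over the $z_v$. By (i), the result is zero unless, at each internal node, the vector $p_e$ on the incoming edge is the sum of those on the outgoing edges. In that case, write $p_i$ for the vector on the edge into the leaf $i$. Then $p_e=\sum_i(g_e)_i\,p_i$, and the argument of $\psi$ becomes
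\[
2\sum_{i=1}^np_i\cdot(y_i-y_0)-\sum_{i,j=1}^n\Sigma(\tau)_{ij}\,p_i\cdot p_j .
\]
Now integrate over $(p_i)\in\EE^n$. If $\tau\in U$, then completing the square and using (ii) gives $\psi(f(\tau))$. If $\tau\notin U$, then the linear part is nonzero on the radical $\ker\Sigma(\tau)\otimes\EE$ of the quadratic part, because the $y_i-y_0$ are independent. So (i) gives zero. Hence $J=\int_U\psi(f)$.

Next fix the $z_v$ and integrate over $(\tau_e,p_e)$, one edge at a time. For $z\in\EE$ and $b\in\CC$, separating the case $\tau=0$ gives
\[
\int_{\tau\in\CC}\int_{p\in\EE}\psi(2p\cdot z-\tau p^2+b)=\int_{\tau\in\CC^*}\psi\Big(\frac{z^2}{\tau}+b\Big)+\one_{\{z=0\}}\psi(b).
\]
The integral over $\CC^*$ is $-\psi(b)$ if $z^2\ne0$, and it is $0$ if $z^2=0$. So the right-hand side equals $-\kappa(z)\psi(b)$. Since $\psi(0)=1$, we get $J=(-1)^{\#E(\T)}\int\prod\kappa(z_v-z_u)$. Comparing with \eqref{eq:psi} finishes the proof.
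\end{proof}

Since $\kappa(-z)=\kappa(z)$, the integral does not involve the root. This recovers the root invariance proved in \cite{CCMN}.

\section{Convolution with the Light Cone}\label{sec:conv}

For a constructible function $\varphi$ on $\EE$, let $(\kappa*\varphi)(z)=\int_{z'}\kappa(z-z')\varphi(z')$. By Fubini's theorem,
\begin{equation}\label{eq:adjoint}
\int(\kappa*\varphi)\,\varphi'=\int\varphi\,(\kappa*\varphi').
\end{equation}
The goal of this section is to show that the integrals of $\kappa*\varphi$ over generic intersections of hyperplanes and spheres are determined by those of $\varphi$.

\subsection{Hyperplanes and spheres}
A \emph{sphere} in $\EE$ is the zero set of $z^2+\lambda(z)$ for an affine function $\lambda$. Let $Z$ be the intersection of $i$ generic affine hyperplanes and $j$ generic spheres, and define
\[
\varphi\pr{\xi^i\eta^j}=(-1)^{i+j}\int\varphi\one_Z .
\]
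This is zero if $i+j>m$. The equations of two spheres differ by an affine function, so for $j\ge1$ the value depends only on $i+j$. Hence $\varphi\pr r$ is defined by linearity for every $r$ in the ring
\[
\cR=\QQ[\xi,\eta]\big/\big((\eta^2-\xi\eta)+(\xi,\eta)^{m+1}\big).
\]
The monomials $1$, $\xi^j$, $\eta^j$ with $1\le j\le m$ form a basis of $\cR$. Through $\xi\mapsto(t,t)$ and $\eta\mapsto(t,0)$, we identify
\[
\cR=\big\{(A,B)\in\big(\QQ[t]/(t^{m+1})\big)^2\ \big|\ A(0)=B(0)\big\}.
\]
As $m$ is even, $\varphi\pr{\xi^m}=\varphi_\gen$ and $\varphi\pr{\eta^m}=2\varphi_\gen$. Therefore
\begin{equation}\label{eq:omega}
\varphi\pr\omega=0\ \text{ for all }\varphi,\qquad\text{where }\omega=2\xi^m-\eta^m=(t^m,2t^m).
\end{equation}

We use the M\"obius model of $\EE$. Give $\widehat\EE=\EE\oplus\CC^2$ the form
\[
(z,\alpha,\beta)\cdot(z',\alpha',\beta')=z\cdot z'-\tfrac12(\alpha\beta'+\alpha'\beta),
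\]
and put $\hat z=(z,1,z^2)$. Then $\hat z\cdot\hat z'=-\frac12(z-z')^2$, and $z\mapsto\hat z$ identifies $\EE$ with the part $\alpha\ne0$ of the isotropic quadric $Q\subset\PP(\widehat\EE)$. Generic hyperplanes cut out generic spheres. The tangent hyperplane at $\hat y$ cuts out the \emph{light cone} $\{(z-y)^2=0\}$. The same construction applies to a generic affine subspace of $\EE$.

\begin{lemma}\label{lem:cyl}
Let $V\subseteq\EE$ be a generic linear subspace of dimension $j$, and let $y\in\EE$ be generic. Then $\int_z\varphi(z)\,\nu_V(z-y)=\varphi\pr{N_j}$, where
\[
N_j=w(\xi)(1-\xi^j-\xi^{m-j})+\xi^{m-j}(1+\eta).
\]
\end{lemma}

\begin{proof}
Let $\varphi'$ be the pushforward of $\varphi$ along the map $\EE\setminus\{y\}\to\PP(\EE)$ that sends $z$ to $[z-y]$. The integral in question is $\int\varphi'\nu_V$. We claim that for $0\le i\le m$,
\begin{equation}\label{eq:radial}
\varphi'\pr{\zeta^i}=\varphi\pr{\xi^i-(-1)^i\xi^m},\qquad
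(\varphi'\nu_\EE)\pr{\zeta^i}=\varphi\pr{\xi^i(1+\eta)-\xi^m}.
\end{equation}
For $i=m$, all four terms vanish. For $i<m$, the preimage of a generic subspace of codimension $i$ is $L\setminus\{y\}$, where $L$ is a generic affine subspace of codimension $i$ and $y$ is a generic point of $L$. This gives the first formula. For the second, we must remove from $L$ the whole light cone at $y$. Apply Lemma~\ref{lem:tangent}(2) in the M\"obius model of $L$, extending $\varphi|_L$ by zero. It shows that the integral of $\varphi|_L$ over this cone exceeds its integral over a generic sphere by $(-1)^{m-i}\varphi_\gen$. This gives the second formula.

By the first formula, every power series $f=\sum f_i\zeta^i$ satisfies
\[
\varphi'\pr{(1+\zeta)f(\zeta)}=\varphi\pr{(1+\xi)f(\xi)-f_m\xi^m}.
\]
Take $f=(1-\zeta^j-\zeta^{m-j})/(1-\zeta)$, for which $f_m=-1$. Lemma~\ref{lem:proj} and \eqref{eq:radial} now give $\int\varphi'\nu_V=\varphi\pr{N_j}$, since the two extra terms $\xi^m$ cancel.
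\end{proof}

\subsection{The convolution formula}
Define a linear operator $D$ on $\QQ[t]/(t^{m+1})$ by
\[
Dt^j=D_j:=\frac{1-t^j-t^{m+1-j}}{1-t}\qquad(0\le j\le m).
\]
For $(A,B)\in\cR$, set
\begin{equation}\label{eq:K}
\cK(A,B)=\big((1+t)\,D(2A-B)-A,\ \ 2DA-B(1)\big).
\end{equation}
Here $B(1)$ is evaluated on the representative of degree at most $m$.

\begin{prop}\label{prop:conv}
The operator $\cK$ maps $\cR$ to itself, and $(\kappa*\varphi)\pr r=\varphi\pr{\cK r}$ for every constructible function $\varphi$ on $\EE$ and every $r\in\cR$.
\end{prop}

\begin{proof}
It suffices to treat $r=\xi^j$ and $r=\eta^j$. Let $Z$ be the corresponding generic intersection. By \eqref{eq:adjoint}, we have $(\kappa*\varphi)\pr r=(-1)^j\int\varphi\,(\kappa*\one_Z)$, where
\begin{equation}\label{eq:kZ}
(\kappa*\one_Z)(z)=\chi\{z'\in Z\mid(z-z')^2\ne0\}-\one_Z(z).
\end{equation}
We will use the identities $w(t)+1=2/(1-t)$ and $w(t)-1=2t/(1-t)$.

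\smallskip
\textbf{Case 1: $r=\xi^j$ with $0\le j\le m$.} Here $Z=y+V^\perp$, with $V$ and $y$ as in Lemma~\ref{lem:cyl}. By \eqref{eq:chi}, applied in $V^\perp$, the Euler characteristic in \eqref{eq:kZ} is $(-1)^j\nu_V(z-y)$. Hence $(\kappa*\varphi)\pr{\xi^j}=\varphi\pr{N_j-\xi^j}$. The second coordinate of $N_j-\xi^j$ is
\[
w(t)(1-t^j-t^{m-j})+t^{m-j}-t^j=2D_j-1.
\]
The first coordinate is $2D_j-1+t^{m+1-j}=(1+t)D_j-t^j$. Thus $N_j-\xi^j=\cK(t^j,t^j)$.

\smallskip
\textbf{Case 2: $r=\eta^j$ with $1\le j\le m$.} Here $Z$ is the intersection of $\EE\subset Q$ with $\PP(V)$, where $V\subset\widehat\EE$ is generic of dimension $v=m+2-j$. Let $V'=V\cap\{\alpha=0\}$, so that $Z=(Q\cap\PP(V))\setminus(Q\cap\PP(V'))$. Since $v-1\le m$, we can write
\[
V'=\{(p,\,0,\,2p\cdot y)\mid p\in V_0\},
\]
where $V_0\subseteq\EE$ is generic of dimension $v-1$ and $y\in\EE$ is generic. In particular, $V'$ is isometric to $V_0$ and is nondegenerate. As $(p,0,2p\cdot y)\cdot\hat z=p\cdot(z-y)$, this isometry takes $\pi_{V'}\hat z$ to $\pi_{V_0}(z-y)$.

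For a vector $p$ in any quadratic space $W$, we have
\[
\chi\{[q]\in\PP(W)\mid q^2=0,\ p\cdot q\ne0\}=\one_{\{p\ne0\}}+(-1)^{\dim W}\one_{\{p^2\ne0\}}.
\]
Indeed, normalize $q$ by $p\cdot q=1$. The set is empty if $p=0$, an affine space if $p\neq0$ is isotropic, and a smooth affine quadric in dimension $\dim W-1$ otherwise. Apply this to $\pi_V\hat z\in V$ and to $\pi_{V'}\hat z\in V'$, and subtract. Since $v\equiv j\pmod 2$, equation \eqref{eq:kZ} becomes
\[
(\kappa*\one_Z)(z)=-\one_{\{\pi_V\hat z=0\}}+\one_{\{\pi_{V_0}(z-y)=0\}}+(-1)^j\big(\nu_V(\hat z)+\nu_{V_0}(z-y)\big)-\one_Z(z).
\]
We integrate each term against $(-1)^j\varphi$. The first indicator function is that of an intersection of $v$ generic spheres, and the second is that of $v-1$ generic hyperplanes. For $\nu_V$ we use Lemma~\ref{lem:proj} in $\PP(\widehat\EE)$. There $\varphi\pr{\zeta^i}=\varphi\pr{\eta^i}$, and $\varphi\nu_{\widehat\EE}=0$ because $\varphi$ is supported on $Q$. For $\nu_{V_0}$ we use Lemma~\ref{lem:cyl}. The result is $\varphi\pr{r'}$, where
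\[
r'=\big[w(\eta)(1-\eta^v-\eta^j)-\eta^v\big]+\big[N_{v-1}-\xi^{v-1}-\eta^j\big].
\]
The first bracket is the pair $(1+2tD_j-t^j,\ 1)$. Since $\xi^{j-1}\eta=\eta^j$, the second bracket is
\[
w(\xi)(1-\xi^{m+1-j}-\xi^{j-1})-\xi^{m+1-j}+\xi^{j-1}=(2D_j-1,\ 2D_j-1).
\]
Thus $r'=(2(1+t)D_j-t^j,\ 2D_j)=\cK(t^j,0)$.
\end{proof}

\section{ML-degrees of BMT Models on Arbitrary Trees}\label{sec:trees}

\subsection{Integrating from the leaves to the root}
By a \emph{family} we mean a constructible function $F$ on $Y\times\EE$, where $Y$ is an irreducible variety. We write $F^y$ for its restriction to $\{y\}\times\EE$.

\begin{defn}
An element $r\in\cR$ is a \emph{class} of the family $F$ if, for every constructible function $\varphi$ on $\EE$, the generic value of $y\mapsto\int\varphi F^y$ is $\varphi\pr r$.
\end{defn}

By \eqref{eq:omega}, adding a multiple of $\omega$ to a class gives another class.

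\begin{lemma}\label{lem:class}
Let $F$ and $G$ be families over $Y$ and $Y'$, with classes $r$ and $r'$.
\begin{enumerate}
\item The family $F^yG^{y'}$ over $Y\times Y'$ has class $rr'$.
\item The family $\kappa*F^y$ has class $\cK r$.
\item The family $\one_{\{y\}}$ over $\EE$ has class $\xi^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $y'$ first and then $y$. The generic value of $\int\varphi F^yG^{y'}$ is $(\varphi G^{y'})\pr r$. For a monomial $\xi^i\eta^j$ of $r$, the number $(\varphi G^{y'})\pr{\xi^i\eta^j}$ is the generic value of $(-1)^{i+j}\int\varphi\one_ZG^{y'}$ as a function of $y'$ and of the hyperplanes and spheres that define $Z$. Choosing $Z$ first shows that it equals $(-1)^{i+j}(\varphi\one_Z)\pr{r'}=\varphi\pr{\xi^i\eta^jr'}$. This proves (1).

For (2), equation \eqref{eq:adjoint} and Proposition~\ref{prop:conv} give $\int\varphi\,(\kappa*F^y)=(\kappa*\varphi)\pr r=\varphi\pr{\cK r}$ for generic $y$. Part (3) says that $\varphi_\gen=\varphi\pr{\xi^m}$.
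\end{proof}

For each non-root node $v$, define a family $F_v$, parametrized by the positions of the leaves below $v$, by
\[
F_i=\kappa*\one_{\{y_i\}}\ \text{ for a leaf }i,\qquad F_v=\kappa*\prod_{u\text{ child of }v}F_u\ \text{ for }v\in\Int(\T).
\]
Proposition~\ref{prop:integral} and Fubini's theorem show that
\begin{equation}\label{eq:top}
\mld(\cM_\T)=F_{v_0}(y_0)\qquad\text{for generic }y_0,\dots,y_n.
\end{equation}
Lemma~\ref{lem:class} computes a class of each $F_v$. It remains to eliminate the auxiliary dimension $m$.

Let $n_v$ be the number of non-root leaves at or below $v$. Induction on \eqref{eq:PR} and \eqref{eq:ab} shows that
\[
\deg a_v\le n_v,\qquad \deg b_v\le n_v-1,\qquad a_v(0)=b_v(0).
\]

\begin{lemma}\label{lem:stable}
Put $\alpha_v=\frac12(t-1)\bar b_v-t\bar a_v$. The family $F_v$ has the class
\[
r_v=\big(a_v+t^m\alpha_v,\ \ b_v-t^m\bar b_v\big)\bmod t^{m+1}.
\]
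\end{lemma}

\begin{proof}
If $v$ is a leaf, then $r_v=(1+t-\frac32t^m,\ 1-t^m)$. Since $D_m=1-t^m$, Lemma~\ref{lem:class} gives the class $\cK(t^m,t^m)=(1+t-2t^m,\ 1-2t^m)=r_v-\frac12\omega$.

Let $v$ be internal, and assume the claim for its children $u$. The polynomials $t^m\alpha_u$ and $t^m\bar b_u$ are divisible by $t^{m-n}$. Since $m>2n$, a product of two of them vanishes modulo $t^{m+1}$. So $\prod_uF_u$ has the class $(A,B)=(a+t^m\alpha,\ b+t^m\beta)$, where
\[
a=\prod_ua_u,\quad b=\prod_ub_u,\quad \alpha=\sum_u\alpha_u\prod_{u'\ne u}a_{u'},\quad\beta=-\sum_u\bar b_u\prod_{u'\ne u}b_{u'}.
\]
Comparing with \eqref{eq:PR}, we find
\begin{equation}\label{eq:PRagain}
P_v=2a+2t\bar\alpha,\qquad R_v=b+t\bar\beta .
\end{equation}

Modulo $t^{m+1}$, we have $D_j=\Delta t^j-t^m\,\overline{\Delta t^j}$ for $0\le j\le m$, and $D_{m-i}=D_{i+1}$ for $0\le i<m$. Let $f$ be a polynomial of degree at most $m$, and let $\gamma$ be a Laurent polynomial whose exponents exceed $-m$. It follows that
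\[
D(f+t^m\gamma)=h-t^m\bar h,\qquad\text{where }h=\Delta(f+t\bar\gamma).
\]
Note that the positive powers of $t$ in $\gamma$ contribute to neither side. Now put
\[
g=\Delta(P_v-R_v),\qquad c=(\Delta R_v)(0)+a(0).
\]
Then $a_v=(1+t)g-a$ and $b_v=\Delta P_v-c$. By \eqref{eq:PRagain}, we get
\[
2DA=\Delta P_v-t^m\,\overline{\Delta P_v},\qquad D(2A-B)=g-t^m\bar g,\qquad B(1)=b(1)+\sum_{i\le0}\beta_i=c.
\]
Substituting into \eqref{eq:K} gives
\begin{equation}\label{eq:KAB}
\cK(A,B)=\big(a_v-t^m((1+t)\bar g+\alpha),\ \ b_v-t^m\bar b_v-ct^m\big).
\end{equation}

Write $f\sim f'$ if $f-f'$ involves only positive powers of $t$. The Laurent polynomials $(t-1)\Delta P_v$ and $P_v$ have the same coefficients at all positive powers. Replacing $t$ by $1/t$ and multiplying by $t$, we obtain
\[
(1-t)\overline{\Delta P_v}\sim t\bar P_v=2t\bar a+2\alpha.
\]
Therefore
\[
\alpha_v=\tfrac12(t-1)\big(\overline{\Delta P_v}-c\big)-(1+t)\bar g+t\bar a\ \sim\ \tfrac c2-(1+t)\bar g-\alpha .
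\]
So \eqref{eq:KAB} equals $r_v-\frac c2\omega$. It is a class of $F_v$ by Lemma~\ref{lem:class}, and hence so is $r_v$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $y_0$ generically, and let $\varphi=\one_{\{y_0\}}$. Generic hyperplanes and spheres miss $y_0$, so $\varphi\pr r$ is the constant term of $r$. Now choose $y_1,\dots,y_n$ generically. By \eqref{eq:top} and Lemma~\ref{lem:stable},
\[
\mld(\cM_\T)=\int\varphi F_{v_0}=\varphi\pr{r_{v_0}}=a_{v_0}(0).\qedhere
\]
\end{proof}

\subsection{Closed forms}
In the computations below, we use that $\Delta((t-1)f)$ is the polynomial part of the Laurent polynomial $f$.

\begin{example}\label{ex:star}
Suppose that the children of $v$ are $k$ leaves, and put $G=\Delta(1+t)^k$. Then
\[
P_v=2(1+t)^k-k(1+3t)(1+1/t)^{k-1},\qquad R_v=1-kt,
\]
so $\Delta P_v=2G-3k$ and $\Delta R_v=-k$. Hence
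\begin{equation}\label{eq:star}
a_v=(1+t)(2G-2k)-(1+t)^k,\qquad b_v=2G-2k-1.
\end{equation}
Since $G(0)=2^k-1$, we get $a_v(0)=2^{k+1}-2k-3$. This is the formula of \cite{CCMN}.
\end{example}

\begin{lemma}\label{lem:leaves}
Suppose that the children of $v$ are a node $u$ and $j\geq1$ further nodes that are leaves. Write $a_u=a=\sum_ia_it^i$ and $b_u=b=\sum_ib_it^i$. Then
\begin{equation}\label{eq:addj}
a_v(0)=\sum_{i=0}^j\binom ji\big(2(a_0+\dots+a_i)-b_i\big)-2(j+1)a_0 .
\end{equation}
If $j=1$, then moreover
\begin{equation}\label{eq:add1}
b_v=(1+1/t)(2a-b-a_0)-a_0,\qquad a_v=(1+t)(b_v+b-a).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:PR}, we have $R_v=(1-t)b-jt\bar b$ and
\[
P_v=2a\big((1+t)^j-(1+1/t)^j\big)+(1-t)b\,(1+1/t)^j-j(1+3t)\,\bar a\,(1+1/t)^{j-1}.
\]
As $b_0=a_0$, we get $\Delta R_v=-b-ja_0$. The three summands of $P_v$ contribute
\[
2\sum_i\binom ji(a_0+\dots+a_i)-2a_0,\qquad-\sum_i\binom jib_i,\qquad -3ja_0
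\]
to $(\Delta P_v)(0)$. This gives \eqref{eq:addj}. If $j=1$, then $P_v=(t-1)(1+1/t)(2a-b)-(1+3t)\bar a$. So $\Delta P_v=(1+1/t)(2a-b-a_0)-2a_0$, and \eqref{eq:add1} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
The formula is symmetric in $k$ and $l$, so we may assume that the root is among the $l$ leaves. We apply \eqref{eq:addj} with $j=l-1$ to the pair \eqref{eq:star}. The coefficients of $G$ are $G_i=\sum_{p>i}\binom kp$, and $G_0+\dots+G_i=\sum_p\binom kp\min(p,i+1)$. Hence
\begin{align*}
2(a_0+\dots+a_i)-b_i={}&4\sum_p\binom kp\big(\min(p,i+1)+\min(p,i)\big)\\
&-8k-2^{k+1}+(6k+1)\one_{\{i=0\}}.
\end{align*}
Multiply by $\binom{l-1}i$, sum over $i$, and use Pascal's rule. This yields
\[
\mld(\cM_\T)=4\sum_{p,q}\binom kp\binom lq\min(p,q)-2^{l-1}(8k+2^{k+1})+6k+1-2l(2^{k+1}-2k-3),
\]
which is the stated formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cat}]
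Root the caterpillar at a leaf at one end. The pairs $(a^{(n)},b^{(n)})$ at its top node start from $(1+t,1)$ for $n=1$ and obey \eqref{eq:add1}. Put
\[
\mathbf a=\sum_{n\geq1}a^{(n)}x^{n-1},\qquad\mathbf b=\sum_{n\geq1}b^{(n)}x^{n-1},\qquad M=\sum_{n\geq1}\mu_nx^n.
\]
Then \eqref{eq:add1} reads
\[
t\mathbf b=t+(1+t)x(2\mathbf a-\mathbf b)-(1+2t)M,\qquad \mathbf a=(1+t)(\mathbf b+x\mathbf b-x\mathbf a).
\]
Eliminating $\mathbf a$ gives
\[
\big(t-x(1+x)(1+t)^2\big)\,\mathbf b=(1+x+xt)\big(t-(1+2t)M\big).
\]
We apply the kernel method. Let $\rho=\sqrt{1-4x-4x^2}$. The power series $t=(1-\rho)/(1+\rho)$ makes the left-hand side vanish. It can be substituted because the coefficients of $\mathbf b$ are polynomials in $t$. Therefore $M=t/(1+2t)=(1-\rho)/(3-\rho)$.

The unique singularity of $M$ closest to the origin is the square-root branch point $x=(\sqrt2-1)/2$. The asymptotic formula follows by standard singularity analysis \cite[Chapter~VI]{FS}.
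\end{proof}

\begin{example}\label{ex:snow}
Consider the binary tree with six leaves in which three cherries are attached to a central node $u$. Root it at a leaf. The children of $u$ are two cherries, each of which carries the pair $((1+t)^2,\ 1+2t)$ by \eqref{eq:star}. We find $\Delta P_u=14t+10t^2+2t^3$ and $\Delta R_u=-6$, so
\[
a_u=5+16t+18t^2+8t^3+t^4,\qquad b_u=5+14t+10t^2+2t^3 .
\]
Formula \eqref{eq:addj} with $j=1$ gives the ML-degree $5+28-20=13$. The caterpillar with six leaves has ML-degree $\mu_5=17$.
\end{example}

\section{Discussion}\label{sec:disc}

Table~\ref{tab} lists the values of Theorem~\ref{thm:main} for all trees with five, six or seven leaves. If the internal nodes form a path, we record their degrees in order. The symbol $(d;d_1,d_2,d_3)$ denotes a tree with four internal nodes, one of which has degree $d$ and is adjacent to the other three. The symbol $\mathcal B$ denotes the binary tree with seven leaves and three cherries.

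\begin{table}[ht]
\centering
\begin{tabular}{cc||cc||cc|cc}
5 leaves & mld & 6 leaves & mld & 7 leaves & mld & 7 leaves & mld\\
\hline\hline
$(5)$ & 21 & $(6)$ & 51 & $(7)$ & 113 & $(3,3,3,4)$ & 115\\
$(3,4)$ & 11 & $(3,5)$ & 37 & $(3,6)$ & 95 & $(3,3,4,3)$ & 83\\
$(3,3,3)$ & 5 & $(4,4)$ & 81 & $(4,5)$ & 259 & $(3;3,3,4)$ & 99\\
 & & $(3,3,4)$ & 31 & $(3,3,5)$ & 101 & $(4;3,3,3)$ & 63\\
 & & $(3,4,3)$ & 27 & $(3,5,3)$ & 81 & $(3,3,3,3,3)$ & 61\\
 & & $(3,3,3,3)$ & 17 & $(3,4,4)$ & 181 & $\mathcal B$ & 53\\
 & & $(3;3,3,3)$ & 13 & $(4,3,4)$ & 221 & &
\end{tabular}
\medskip
\caption{ML-degrees obtained from Theorem~\ref{thm:main}.}\label{tab}
\end{table}

The last section of \cite{CCMN} reports numerical ML-degrees for the twelve non-star trees with seven leaves. Ten of them agree with Table~\ref{tab}. For $(3,6)$ and $\mathcal B$, that paper lists $53$ and $61$, whereas we obtain $95$ and $53$. In both cases our value is printed in the same row of their table under the heading ``deg'', which suggests a transcription error. We have not compared Table~\ref{tab} with the census in \cite{STZ}, and we claim no novelty for individual small values.

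Since the value $13$ conflicts with \cite[Proposition~4.1]{SUZ}, we record a separate plausibility check, which is not part of the proof. Take the tree of Example~\ref{ex:snow}, and eliminate all parameters except one for each cherry. Up to a constant, the log-likelihood becomes $-\log q$, where $q$ is the squared area of a triangle whose vertices move on three generic lines. The polynomial $q$ has total degree four and has degree two in each of its three variables. A generic polynomial with these degrees has $21$ critical points. For $q$, the $8$ points at which all three squared side lengths vanish are critical points on $\{q=0\}$ and must be discarded. This predicts $21-8=13$.

Theorem~\ref{thm:main} is a recursion, and we have solved it in closed form only for the families above. It turns the remaining extremal questions into questions about the polynomials $a_v$ and $b_v$. For instance, we do not know which trees with a given number of leaves have the largest or the smallest ML-degree, or whether the caterpillar always has the largest ML-degree among binary trees.

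\end{document}
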